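# A SHORT PROOF OF A CORRECTED LIMIT THEOREM FOR MULTIVARIATE DEPTH-BASED RANK SUM STATISTICS

Claude

*Autonomous unpublished manuscript*

Zuo and He [*Ann. Statist.* **34** (2006) 2879–2896] stated that, under four regularity conditions, the Liu–Singh depth-based rank sum statistic is asymptotically normal with the Mann–Whitney variance. That statement cannot be proved as it stands. It is known to fail under alternatives, and we show that it also fails under the null hypothesis. This paper gives a corrected theorem for both cases, with a one-page proof that traps the statistic between two Mann–Whitney statistics with nonrandom kernels. The new condition is examined for the Mahalanobis, halfspace and projection depths. A second short argument recovers the null limit theorem of Gnettner, Kirch and Nieto-Reyes under weaker assumptions.

**1. Introduction.** A depth function scores each point of $\mathbb R^d$ by how central it is to a distribution, and so turns multivariate observations into numbers that can be ranked. Liu and Singh [4] extended the Wilcoxon test by ranking two samples according to their depths relative to the first. If the population depth were known, this would give an ordinary Mann–Whitney statistic. The difficulty is that the depth is estimated from observations that are themselves being ranked. Liu and Singh conjectured that this does not affect the null limit. Theorem 1 of Zuo and He [12] asserts the conjecture, together with an extension to alternatives, under conditions (A1)–(A4) below.

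Gnettner, Kirch and Nieto-Reyes [3] gave a counterexample to the extension. They also located a gap in the null case, in Lemma 1(ii) of [12], and proved the null limit under additional stability assumptions. Theirs is the closest earlier work. Gao, Chen, Shi and Yang [2] studied higher-order null expansions. We show that the gap cannot be closed: an affine invariant depth can satisfy (A1)–(A4) at the bivariate normal distribution and still have the wrong null limit. *The theorem of* [12] *is therefore false as stated, and what we prove is a corrected version.*

Our main aim is a simple proof of that version. The statistic is monotone in the scores given to each sample. Once the error in the estimated depth is enclosed between two fixed functions, the statistic is enclosed between two classical ones, and Chebyshev's inequality applies. Neither ties nor the reuse of the first sample needs separate treatment. The argument also identifies the term that is missing from [12] under alternatives. Our other aim is a short proof of the null limit under the assumptions of [3].

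The tools are classical. Finite bracketing is the usual route to uniform laws of large numbers ([10], Section 2.4). That an estimated parameter enters a $U$-statistic through the derivative of its mean goes back to Sukhatme [9] and Randles [6], and such derivatives appear for depth ranks in [2]. Lemma 3 uses the directional differentiability of an infimum; compare Shapiro [8] and Massé [5]. The proof of Theorem 2 streamlines the leave-out approach of [3], a method that goes back to Rogers and Wagner [7].

The results are stated in Section 2 and proved in Section 3. Section 4 treats particular depths. Section 5 discusses power and level and contains both counterexamples. Section 6 concludes.

**2. Liu–Singh statistic and its limiting distribution.** Let $X,X_1,\dots,X_m\sim F$ and $Y,Y_1,\dots,Y_n\sim G$ be independent random vectors in $\mathbb R^d$. Let $F_m$ and $G_n$ be the empirical distributions of the two samples. For a depth function $D$ with values in $[0,1]$, write

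$$D_0=D(\cdot\,;F),\qquad D_m=D(\cdot\,;F_m),\qquad Z_m=\sqrt m\,(D_m-D_0).$$

We take $D_m(x)$ to be jointly measurable in $x$ and the sample, and use inner or outer probability where suprema require it. We write $\nu h$ for $\int h\,d\nu$. Limits are taken as $m,n\to\infty$, with no restriction on $m/n$, and $\tau=(1/m+1/n)^{1/2}$.

The quality index and the Liu–Singh statistic are

$$Q(F,G)=P\{D_0(X)\le D_0(Y)\},\qquad Q(F_m,G_n)=\frac1{mn}\sum_{i,j}I\{D_m(X_i)\le D_m(Y_j)\}.$$

Put

$$a(x)=P\{D_0(x)\le D_0(Y)\}-Q(F,G),\qquad b(y)=P\{D_0(X)\le D_0(y)\}-Q(F,G),$$

$$L_{mn}=\frac1m\sum_i a(X_i)+\frac1n\sum_j b(Y_j),\qquad \sigma_{GF}^2=Ea^2(X),\qquad \sigma_{FG}^2=Eb^2(Y).$$

The assertion of [12] is that, for $m\le n$,

$$(\sigma_{GF}^2/m+\sigma_{FG}^2/n)^{-1/2}\{Q(F_m,G_n)-Q(F,G)\}\xrightarrow{d}N(0,1)\tag{2.1}$$

under the following conditions, given here in equivalent form.

(A1) The distribution function of $D_0(Y)$ is Lipschitz.

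(A2) $\|D_m-D_0\|_\infty\to0$ almost surely.

(A3) $E\|Z_m\|_\infty=O(1)$.

(A4) $P\{D_m(X)=D_m(Y)\}=o(m^{-1/2})$.

We replace these by two conditions.

(B1) $D_0(X)$ and $D_0(Y)$ have densities $f\in L^p(\mathbb R)$ and $g\in L^q(\mathbb R)$, for some $p,q\in[1,\infty]$ with $1/p+1/q=1$.

Under (B1) the measures $d\nu_F=g(D_0)\,dF$ and $d\nu_G=f(D_0)\,dG$ each have total mass $\int fg<\infty$. Set $\nu=\nu_F+\nu_G$ and

$$\Lambda(z)=\nu_G z-\nu_F z .$$

(B2) For every $\varepsilon>0$ there are finitely many pairs $l\le u$ of bounded Borel functions with $\nu(u-l)\le\varepsilon$ such that, for all large $m$, with probability at least $1-\varepsilon$, one of the pairs satisfies $l\le Z_m\le u$.

THEOREM 1. *Under* (B1) *and* (B2),

$$Q(F_m,G_n)-Q(F,G)=L_{mn}+m^{-1/2}\Lambda(Z_m)+o_p(\tau).\tag{2.2}$$

*Hence* (2.1) *holds if $\nu_F=\nu_G$ and both variances are positive. In particular, if $F=G$, then*

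$$\{(1/m+1/n)/12\}^{-1/2}\{Q(F_m,G_n)-1/2\}\xrightarrow{d}N(0,1).\tag{2.3}$$

REMARK 1. Condition (A1) says that $D_0(Y)$ has a bounded density, so it implies (B1) whenever $D_0(X)$ has a density. If $F=G$, then (B1) says only that $f\in L^2$, which is weaker than (A1). Where (A3) asks that $Z_m$ be bounded, (B2) asks for a form of total boundedness. It does not follow from (A1)–(A4), but it holds for the halfspace depth with no further assumption on $F$.

REMARK 2. Suppose that $\Lambda(Z_m)=m^{-1/2}\sum_i\psi(X_i)+o_p(1)$, where $E\psi(X)=0$ and $E\psi^2(X)<\infty$. Then (2.2) gives (2.1) with $E\{a(X)+\psi(X)\}^2$ in place of $\sigma_{GF}^2$, provided that both variances are positive.

Under the null hypothesis, one may assume stability instead.

(S1) $D_0(X)$ has a continuous distribution function, and $\|D_m-D_0\|_\infty\to0$ in probability.

(S2) There are constants $\delta_m$ such that $\|D_{m+1}-D_m\|_\infty\le\delta_m$ almost surely for large $m$, and $\pi_m=P\{|D_m(X)-D_m(Y)|\le2\delta_m\mid F_m\}$ satisfies $E\pi_m^2=o(1/m)$.

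THEOREM 2. *If $F=G$ and* (S1) *and* (S2) *hold, then $Q(F_m,G_n)-1/2=L_{mn}+o_p(\tau)$, and* (2.3) *follows.*

REMARK 3. Theorem 2 contains Theorem 2.3 of [3]. The first two assumptions there imply (S1). The other two give (S2), with $\delta_m=O(1/m)$ and $E\pi_m^2=O(m^{-2\beta})$ for some $\beta>1/2$. That theorem uses midranks, which change the statistic by at most $E\pi_{m-1}=o(m^{-1/2})$ in mean absolute value. Its joint limit for the two orderings of the samples follows because exchanging them turns $L_{mn}$ into $-L_{mn}$.

**3. Proofs of the main results and auxiliary lemmas.** For fixed bounded Borel functions $v$ and $w$, define

$$U(v,w)=\frac1{mn}\sum_{i,j}I\Big\{D_0(X_i)+\frac{v(X_i)}{\sqrt m}\le D_0(Y_j)+\frac{w(Y_j)}{\sqrt m}\Big\}.$$

This statistic is nonincreasing in $v$ and nondecreasing in $w$. The first lemma is the classical Mann–Whitney limit theorem.

LEMMA 1. *We have $U(0,0)-Q(F,G)=L_{mn}+o_p(\tau)$. If both variances are positive, then $(\sigma_{GF}^2/m+\sigma_{FG}^2/n)^{-1/2}L_{mn}\xrightarrow{d}N(0,1)$.*

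PROOF. The $mn$ variables $I\{D_0(X_i)\le D_0(Y_j)\}-Q(F,G)-a(X_i)-b(Y_j)$ are bounded, centered and uncorrelated. Their average is therefore $O_p((mn)^{-1/2})=o_p(\tau)$. The second claim is Lindeberg's theorem. □

LEMMA 2. *Under* (B1), *$U(v,w)-U(0,0)=m^{-1/2}(\nu_Gw-\nu_Fv)+o_p(\tau)$.*

PROOF. The left side is the average of the $mn$ terms $h_m(X_i,Y_j)$, where $h_m$ is the difference of the two indicators. Terms with no index in common are independent, so the variance of the average is at most $\tau^2Eh_m^2(X,Y)$. This is $o(\tau^2)$, because $h_m(X,Y)=0$ unless $|D_0(X)-D_0(Y)|\le(\|v\|_\infty+\|w\|_\infty)/\sqrt m$. It remains to show that

$$\sqrt m\,Eh_m(X,Y)\to\nu_Gw-\nu_Fv.\tag{3.1}$$

By monotonicity and uniform approximation from above and below, we may assume that $v$ and $w$ take finitely many values. Let $f_s\le f$ and $g_t\le g$ be the densities of the measures $P\{D_0(X)\in\cdot\,,\,v(X)=s\}$ and $P\{D_0(Y)\in\cdot\,,\,w(Y)=t\}$. On the event $\{v(X)=s,\,w(Y)=t\}$, the difference $D_0(X)-D_0(Y)$ has density

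$$k_{st}(z)=\int f_s(y+z)g_t(y)\,dy .$$

This is continuous in $z$, by Hölder's inequality and the continuity of translation in $L^p$ (or in $L^q$, if $p=\infty$). Thus

$$\sqrt m\,Eh_m(X,Y)=\sum_{s,t}\sqrt m\int_0^{(t-s)/\sqrt m}k_{st}(z)\,dz\to\sum_{s,t}(t-s)\int f_sg_t=\sum_t t\int fg_t-\sum_s s\int f_sg,$$

which is (3.1). □

PROOF OF THEOREM 1. Fix $\varepsilon>0$ and take the pairs given by (B2). Whenever $l\le Z_m\le u$, monotonicity gives

$$U(u,l)\le Q(F_m,G_n)\le U(l,u),\qquad \nu_Gl-\nu_Fu\le\Lambda(Z_m)\le\nu_Gu-\nu_Fl.\tag{3.2}$$

The two bounds on $\Lambda(Z_m)$ differ by $\nu(u-l)\le\varepsilon$. Apply Lemma 2 to $U(u,l)$ and $U(l,u)$ for each of the finitely many pairs. For large $m$, with probability at least $1-\varepsilon$, we obtain

$$|Q(F_m,G_n)-U(0,0)-m^{-1/2}\Lambda(Z_m)|\le\varepsilon m^{-1/2}+o_p(\tau).$$

Since $m^{-1/2}\le\tau$ and $\varepsilon$ is arbitrary, Lemma 1 gives (2.2), and also (2.1) when $\nu_F=\nu_G$. If $F=G$, then $f=g$ and so $\nu_F=\nu_G$. In that case $Q(F,G)=1/2$, and $a(X)$ and $b(Y)$ are uniform on $[-1/2,1/2]$. This gives (2.3). □

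PROOF OF THEOREM 2. For $S\subset\{1,\dots,m\}$, let $D_S$ be the sample depth computed without the $X_i$, $i\in S$. Define

$$h_S(x,y)=I\{D_S(x)\le D_S(y)\}-I\{D_0(x)\le D_0(y)\},\qquad e_S(x)=\int h_S(x,y)\,dF(y).$$

Now $h_S(x,y)=0$ unless $|D_0(x)-D_0(y)|\le2\|D_S-D_0\|_\infty$. So (S1) gives $Eh_S^2(X_1,Y_1)\to0$ for fixed $S$. Given the first sample, $Q(F_m,G_n)-U(0,0)$ is an average of $n$ independent terms with mean $W=m^{-1}\sum_ie_\varnothing(X_i)$. Its expected conditional variance is at most $Eh_\varnothing^2(X_1,Y_1)/n=o(1/n)$. By Lemma 1, it suffices to prove that $W=o_p(m^{-1/2})$.

Let $\lambda_S(x)=F\{y:|D_S(x)-D_S(y)|\le2\delta_{m-|S|}\}$, so that $F\lambda_S$ is distributed as $\pi_{m-|S|}$. Then

$$|e_{S\setminus\{j\}}-e_S|\le\lambda_S\quad(j\in S),\qquad 0\le Fe_S\le F\lambda_S.\tag{3.3}$$

The first bound follows from (S2). The second holds because, by symmetry, $Fe_S$ is half the conditional probability that $D_S(X)=D_S(Y)$.

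Put $\xi_i=e_{\{i\}}(X_i)-Fe_{\{i\}}$ and $\bar\xi=m^{-1}\sum_i\xi_i$. By (3.3),

$$E|W-\bar\xi|\le2E\pi_{m-1}=o(m^{-1/2}).$$

Also $E\bar\xi^{\,2}\le E\xi_1^2/m+|E\xi_1\xi_2|$, and $E\xi_1^2\le Eh_{\{1\}}^2(X_1,Y_1)\to0$.

For the cross term, take $S=\{1,2\}$ and $\xi_i'=e_S(X_i)-Fe_S$, $i=1,2$. Both $\xi_i$ and $\xi_i'$ have mean zero given all observations except $X_i$. Moreover, $\xi_1'$ does not involve $X_2$, and $\xi_2'$ does not involve $X_1$. Hence $E\xi_1\xi_2'=E\xi_1'\xi_2=E\xi_1'\xi_2'=0$. Using (3.3) and then conditioning on $X_3,\dots,X_m$, we get

$$|E\xi_1\xi_2|=|E(\xi_1-\xi_1')(\xi_2-\xi_2')|\le E\prod_{i=1}^2\{\lambda_S(X_i)+F\lambda_S\}=4E\pi_{m-2}^2=o(1/m).$$

Thus $\bar\xi$, and with it $W$, is $o_p(m^{-1/2})$. □

**4. Applications and examples.** One lemma verifies (B2) for all three depths considered in [12]. Call a sequence of random bounded functions *asymptotically tight* if, for every $\varepsilon>0$, there are finitely many fixed bounded functions such that, for large $m$, with probability at least $1-\varepsilon$, the $m$th term is uniformly within $\varepsilon$ of one of them. Weak convergence in the supremum norm to a tight limit implies this property ([10], Section 1.3). The property is preserved by bounded linear maps and by adding uniformly $o_p(1)$ terms.

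LEMMA 3. *Assume* (B1). *Let $\Theta$ be countable and $A(x,\theta;H)$ be Borel in $x$. Suppose that $D(x;H)=\inf_{\theta\in\Theta}A(x,\theta;H)$ for $H=F$ and, with probability tending to one, for $H=F_m$. If $\zeta_m=\sqrt m\{A(\cdot,\cdot\,;F_m)-A(\cdot,\cdot\,;F)\}$ is asymptotically tight, then* (B2) *holds.*

PROOF. For a bounded function $\gamma(x,\theta)$ that is Borel in $x$, set

$$z_m^\gamma(x)=\inf_\theta\big[\sqrt m\{A(x,\theta;F)-D_0(x)\}+\gamma(x,\theta)\big].$$

The term in braces is nonnegative and has infimum zero. So $|z_m^\gamma|\le\|\gamma\|_\infty$, and $z_m^\gamma$ increases with $m$ to a limit $z^\gamma$. Since $Z_m=z_m^{\zeta_m}$, the inequality $\|\zeta_m-\gamma\|_\infty\le\varepsilon$ implies

$$z_k^\gamma-\varepsilon\le Z_m\le z^\gamma+\varepsilon\qquad(m\ge k).$$

Tightness supplies finitely many such $\gamma$. They may be taken Borel in $x$, since each relevant ball can be recentered at such a function by doubling its radius. By bounded convergence, a single $k$ gives $\nu(z^\gamma-z_k^\gamma)\le\varepsilon$ for all of them. The resulting pairs have $\nu(u-l)\le\varepsilon\{1+2\nu(\mathbb R^d)\}$, and $\varepsilon$ is arbitrary. □

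EXAMPLE 1 [Mahalanobis depth (MHD)]. Here $MHD(x;H)=1/\{1+r(x;H)\}$, where

$$r(x;H)=(x-\mu(H))'\Sigma^{-1}(H)(x-\mu(H)).$$

Near a positive definite $\Sigma(F)$ and near $\mu(F)$, the first two derivatives of $r$ in $(\mu,\Sigma)$ are $O(1+r)$, uniformly in $x$. The first two derivatives of $1/(1+r)$ are therefore uniformly bounded. If the estimators of $\mu$ and $\Sigma$ are $\sqrt m$-consistent, Taylor's formula writes $Z_m$ as a linear combination of finitely many fixed bounded functions with $O_p(1)$ coefficients, plus a uniformly $o_p(1)$ term. Lemma 3 applies with $\Theta$ a single point.

COROLLARY 1. *If* (B1) *holds, $\Sigma(F)$ is positive definite, and $\mu(F_m)$ and $\Sigma(F_m)$ are $\sqrt m$-consistent, then the conclusions of Theorem* 1 *hold for MHD.*

EXAMPLE 2 [Halfspace depth (HD)]. This is the infimum, over unit vectors $\theta$, of

$$A(x,\theta;H)=H\{z:\theta'z\ge\theta'x\}.$$

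By Fatou's lemma $A$ is upper semicontinuous in $\theta$, so a countable dense set of directions gives the same infimum. Here $\zeta_m$ is the empirical process indexed by closed halfspaces. For every $F$, this process converges weakly in the supremum norm to a tight limit (Dudley [1]; see also [10], Sections 2.5 and 2.6). Lemma 3 applies.

COROLLARY 2. *Under* (B1) *alone, the conclusions of Theorem* 1 *hold for HD. In particular,* (2.3) *holds whenever $F=G$ and $HD(X;F)$ has a square integrable density.*

For $F=N_d(0,I_d)$ we have $D_0(x)=1-\Phi(\|x\|)$, where $\Phi$ is the standard normal distribution function. At $t=1-\Phi(s)$, the density $f(t)$ is proportional to $s^{d-1}$. So $f\in L^p$ for every finite $p$, and (2.3) holds in every dimension. For $d\ge2$ this density is unbounded, so the normal null model does not satisfy (A1).

EXAMPLE 3 [Projection depth (PD)]. Let $H_\theta$ be the law of $\theta'Z$ for $Z\sim H$, and let $\mu$ and $\sigma$ be affine equivariant univariate location and scale functionals. Then

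$$PD(x;H)=\Big\{1+\sup_{\|\theta\|=1}\frac{|\theta'x-\mu(H_\theta)|}{\sigma(H_\theta)}\Big\}^{-1}.$$

We use the following condition; see [11] for a study of these processes for the median and the median absolute deviation.

(C) The functions $\mu(H_\theta)$ and $\sigma(H_\theta)$ are continuous in $\theta$ for $H=F$ and $H=F_m$, and $\sigma(F_\theta)>0$. The processes $\sqrt m\{\mu(F_{m\theta})-\mu(F_\theta)\}$ and $\sqrt m\{\sigma(F_{m\theta})-\sigma(F_\theta)\}$ are asymptotically tight.

Write $y=\theta'x-\mu(H_\theta)$ and $\sigma=\sigma(H_\theta)$, and put $A(x,\theta;H)=1-y/(\sigma+|y|)$. This is a decreasing function of $y/\sigma$, equal to $1/(1+y/\sigma)$ for $y\ge0$. Replacing $\theta$ by $-\theta$ changes the sign of $y$. Hence $PD=\inf_\theta A$, and by continuity countably many directions suffice.

The gradient of $A$ in $(\mu,\sigma)$ is $(\sigma,y)/(\sigma+|y|)^2$. It is bounded and Lipschitz when $\sigma$ is bounded away from zero. So $\zeta_m$ is a bounded linear image of the two processes in (C), plus a uniformly $o_p(1)$ term, and Lemma 3 applies.

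COROLLARY 3. *Under* (B1) *and* (C), *the conclusions of Theorem* 1 *hold for PD.*

**5. Power and level of the Liu–Singh test.**

*Behavior under alternatives.* Condition (B2) gives $\Lambda(Z_m)=O_p(1)$. By (2.2), the two-sided test based on (2.3) is therefore consistent whenever $Q(F,G)\ne1/2$.

The extra term vanishes if $dG=k(D_0)\,dF$ for some function $k$, since then $g=kf$ and $\nu_F=\nu_G$. This is the case for the scale alternatives $F=N_d(0,I_d)$, $G=N_d(0,\sigma^2I_d)$, when $D_0(x)$ is a strictly decreasing function of $\|x\|$. For these alternatives, (B1) and (B2) justify the normal approximation used in the power study of [12]. In general the term cannot be dropped.

EXAMPLE 4 (Theorem 2.1(a) of [3]). Take the halfspace depth on the line, with $F$ uniform on $[0,1]$ and $G$ uniform on $[0,1/2]$. Then $f=g=2$ on $[0,1/2]$, so (A1) and (B1) hold. The Dvoretzky–Kiefer–Wolfowitz inequality gives (A2) and (A3). Up to null sets, each level set of $D_m$ in $[0,1]$ consists of at most two sample spacings. The probability in (A4) is therefore $O(1/m)$.

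Here $\Lambda(z)=2\int_0^{1/2}z-2\int_{1/2}^1z$. Except at the sample points and where $|x-1/2|\le\|F_m-F\|_\infty$, we have $Z_m(x)=\operatorname{sign}(1/2-x)\sqrt m\{F_m(x)-x\}$ on $[0,1]$. Thus

$$\Lambda(Z_m)=2\sqrt m\int_0^1\{F_m(x)-x\}\,dx+o_p(1)=m^{-1/2}\sum_i(1-2X_i)+o_p(1).$$

Since $a(x)=|1-2x|-1/2$, Corollary 2 and Remark 2 replace $\sigma_{GF}^2=1/12$ by $1/12+1/3=5/12$. This agrees with [3] and contradicts (2.1).

*Behavior under the null hypothesis.* Conditions (A1)–(A4) allow the depths of the sample points to be lowered by an amount of order $m^{-1/2}$, without changing the depth of a typical new point. This biases the statistic.

EXAMPLE 5. Let $d=2$, and let $r(x;H)$ be as in Example 1, with the mean and the covariance matrix. Let $\rho(x;H)$ be the $H$-probability of the ray $\{\mu(H)+t(x-\mu(H)):t>0\}$, and define

$$D^*(x;H)=\big[1+\{1+\sqrt{\rho(x;H)}\}\,r(x;H)\big]^{-1}.$$

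This function is affine invariant, is maximal at $\mu(H)$, decreases along rays from $\mu(H)$, and vanishes at infinity. It is thus a depth in the sense of Zuo and Serfling [13], on the same distributions as the Mahalanobis depth.

PROPOSITION 1. *Let $F=G=N_2(0,I_2)$ and $m=n$. Then $D^*$ satisfies* (A1)–(A4), *but its Liu–Singh statistic $Q^*$ obeys*

$$\sqrt{6m}\,(Q^*-1/2)\xrightarrow{d}N(\sqrt6/4,\,1).$$

PROOF. Let $D_0$, $D_m$, $Z_m$ and $U$ refer to the Mahalanobis depth. Rays have $F$-probability zero, so $D^*(\cdot\,;F)=D_0$. As $r(X;F)$ is $\chi^2_2$, the density

$$f(t)=(2t^2)^{-1}e^{-(1-t)/(2t)},\qquad 0<t<1,$$

is bounded. This gives (A1) and (B1).

For $m\ge3$, almost surely the rays from the sample mean through $X_1,\dots,X_m$ are distinct and contain no $Y_j$. On these rays

$$D^*(\cdot\,;F_m)=\frac{D_m}{1+m^{-1/2}(1-D_m)},\tag{5.1}$$

and elsewhere $D^*(\cdot\,;F_m)=D_m$. Ellipses and rays are null sets, so the probability in (A4) is zero.

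By the derivative bound in Example 1, and because depths lie in $[0,1]$,

$$\|D^*(\cdot\,;F_m)-D_0\|_\infty\le m^{-1/2}+C\{\|\mu(F_m)\|+\|\Sigma(F_m)-I_2\|\}$$

for some constant $C$. Conditions (A2) and (A3) follow.

Put $\kappa=D_0(1-D_0)$. By (5.1), uniformly in $i$,

$$\sqrt m\{D^*(X_i;F_m)-D_0(X_i)\}=Z_m(X_i)-\kappa(X_i)+o_p(1).$$

By Example 1, $Z_m$ satisfies (B2). Hence, for large $m$, with probability at least $1-2\varepsilon$, one of its pairs gives

$$U(u-\kappa+\varepsilon,\,l)\le Q^*\le U(l-\kappa-\varepsilon,\,u).$$

Apply Lemma 2 with $\nu_F=\nu_G$, and let $\varepsilon\downarrow0$. We find that $\sqrt m\{Q^*-U(0,0)\}$ converges in probability to

$$\nu_F\kappa=\int_0^1t(1-t)f^2(t)\,dt=\frac14\int_0^\infty se^{-s}\,ds=\frac14,$$

where $s=(1-t)/t$. Lemma 1 completes the proof. □

The nominal $0.05$ two-sided test thus has limiting rejection probability about $0.094$. The example also satisfies the second-moment form of (A3), so it contradicts Corollary 1 of [2] as well.

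**6. Concluding remarks.** Conditions (A1)–(A4) do not yield (2.1), even when $F=G$. The null conclusion is restored either by (B1) and (B2) or by (S1) and (S2). Under alternatives, (B1) and (B2) give an expansion with one additional term, which is linear in the error of the estimated depth. We do not claim that either set of conditions is necessary.

The proofs in Section 3 use neither the geometry of $\mathbb R^d$ nor any defining property of a depth. They apply equally to other estimated scores and to other sample spaces.
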